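\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Periodic points of contractible subshifts\\ on nonamenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Poirier and Salo showed that contractible subshifts have dense periodic points on finitely generated residually finite groups of finite periodic asymptotic dimension. All such groups are amenable. We prove the same conclusion for a much larger class, which contains the free groups, all virtually special groups, the fundamental groups of all compact $3$-manifolds, the braid groups and the finitely generated free-by-cyclic groups. The subshifts need not be of finite type. The case of free groups answers a question of Poirier and Salo. The proof goes through a new geometric property of groups, periodic decomposability, which is preserved by subgroups, finite extensions and graph products, and by many other extensions and graphs of groups. Infinite Kazhdan groups do not have this property, and for them the problem remains open.
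\end{abstract}

\section{Introduction}

Let $G$ be a countable group and $A$ a finite alphabet. The group acts on $A^G$ by $(gx)_a = x_{g^{-1}a}$, and a closed invariant subset of $A^G$ is called a \emph{subshift}. A point is \emph{periodic} if its stabilizer has finite index in $G$.

A recurring problem in symbolic dynamics is to find out which gluing properties force a subshift to have periodic points. The best-known such property is \emph{strong irreducibility}, which says that any two points can be glued along any two sets that are far enough apart. On $\Z$ this gives dense periodic points, but Hochman \cite{Ho24} constructed strongly irreducible $\Z^2$-subshifts with no periodic points at all. On nonamenable groups there are further obstructions. For example, a nonempty subshift of finite type (SFT) on a nonabelian free group need not have a periodic point \cite{Pi08}.

\subsection{Contractibility}

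Poirier and Salo \cite{PoSa24} proposed to ask that the gluing be performed by a \emph{block map}, that is, by a continuous map commuting with the shifts. Write $I = \{0,1\}^G$, and write $\bar 0, \bar 1$ for its two constant points.

\begin{definition}[\cite{PoSa24}]
A subshift $X$ is \emph{contractible} if some block map $h : I \times X \times X \to X$ satisfies $h(\bar 0,x,y) = x$ and $h(\bar 1,x,y) = y$ for all $x,y \in X$.
\end{definition}

Examples are SFTs with a safe symbol, proper colorings with enough colors, the subshifts with the map extension property of Meyerovitch \cite{Me23}, and uncountably many subshifts that are not of finite type \cite{PoSa24}.

Theorem~1.4 of \cite{PoSa24} states that contractible subshifts have dense periodic points when $G$ is infinite, finitely generated, residually finite and of finite periodic asymptotic dimension. It applies to virtually polycyclic groups, lamplighter groups and metabelian Baumslag--Solitar groups. The dimension hypothesis forces $G$ to be amenable (Proposition~\ref{prop:pdim}), and \cite[Section~6.3]{PoSa24} asks whether a nonabelian free group carries a contractible SFT with no periodic points.

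\subsection{Results}

The answer is negative, even without the finite type assumption, and the same holds on many other nonamenable groups. We call a group \emph{virtually special} if it has a finite-index subgroup that embeds in a finitely generated right-angled Artin group.

\begin{theorem}
\label{thm:List}
Every contractible $G$-subshift has dense periodic points if $G$ is any of the following:
\begin{itemize}
\item a virtually special group, such as a free group, a surface group, a finitely generated Coxeter group or a cocompactly cubulated hyperbolic group;
\item the fundamental group of a compact $3$-manifold;
\item a braid group or a finitely generated free-by-cyclic group;
\item a group with normal subgroups $1 = G_0 \leq \cdots \leq G_n = G$ such that each $G/G_i$ is residually finite and each $G_{i+1}/G_i$ is free or amenable;
\item a group obtained from these by taking subgroups, finite-index overgroups and graph products.
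\end{itemize}
\end{theorem}

The fourth item with $n = 1$ already contains the theorem of Poirier and Salo. All the groups in the list share a property that we call \emph{periodic decomposability} (Definition~\ref{def:PD}), and the dynamical part of the paper is the following statement.

\begin{theorem}
\label{thm:DPPResult}
On a periodically decomposable group, every contractible subshift has dense periodic points.
\end{theorem}

We prove this as Theorem~\ref{thm:DPP}. It follows that on these groups every factor of a contractible subshift has dense periodic points, hence an invariant measure of full support and a residually finite automorphism group (see \cite{Sa26} on the latter). The group-theoretic part is summarized by the next theorem.

\begin{theorem}
\label{thm:ClosureResult}
The class of periodically decomposable groups is closed under subgroups, finite-index overgroups and graph products. It contains every residually finite group $G$ with a free or amenable normal subgroup $N$ such that $G/N$ is periodically decomposable and has property~A.
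\end{theorem}

See Proposition~\ref{prop:Basic}, Corollary~\ref{cor:GraphProducts} and Theorem~\ref{thm:Extensions}. There is also a combination theorem for graphs of groups, Theorem~\ref{thm:GraphsOfGroups}. In Section~\ref{sec:Groups} we deduce Theorem~\ref{thm:List} from these.

Let us describe the idea. In \cite{PoSa24}, a point fixed by a finite-index subgroup $K$ is assembled from bounded pieces of the finite graph $K \backslash G$. Each gluing uses up part of the margin of each piece, so the pieces must have wide margins and small multiplicity, which is impossible in an expander. We instead make a single cut in $K \backslash G$. The pieces remain huge, but they correspond to smaller subgroups of $K$. By induction, each of these subgroups fixes a point of $X$. Such a point is defined on all of $G$, so the margin is restored after every cut, and the number of cuts does not matter.

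Several ingredients come from elsewhere. The inductive shape of our definition is modeled on the finite decomposition complexity of Guentner, Tessera and Yu \cite{GuTeYu12}, of which Zhang \cite{Zh15} and Dydak \cite{Dy16} studied equivariant and probabilistic versions. The difference is that we keep the scale fixed and pass from a piece to its stabilizer. Padded random partitions are a standard tool of metric geometry, see \cite{LeNa05}, and their connection with property~A is known, see \cite{ElTi23}. Using separability to push walls apart goes back to Scott \cite{Sc78} and is central in \cite{HaWi08}.

One would like Theorem~\ref{thm:DPPResult} to hold for all residually finite groups. This would be optimal, since on other groups even the binary full shift lacks dense periodic points. We neither prove nor disprove it. Proposition~\ref{prop:Kazhdan} shows that our criterion does not apply to $\mathrm{SL}_3(\Z)$.

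\section{Preliminaries}

\subsection{Symbolic dynamics}

Groups are countable and subshifts are nonempty. By a \emph{scale} of $G$ we mean a finite symmetric subset containing the identity. For $H \leq G$, a point $x$ is \emph{$H$-periodic} if $kx = x$ for all $k \in H$. The \emph{defect set} $\Delta_H(x)$ is the union of the cosets $Ha$ on which $x$ is not constant. It is empty exactly when $x$ is $H$-periodic.

A block map is given by a local rule. We say that $X$ is \emph{contractible at scale $S$} if the map $h$ can be chosen so that $h(t,x,y)_a$ is a fixed function of $(t_{as},x_{as},y_{as})_{s \in S}$. Every contractible subshift is contractible at some scale. For $z = h(t,x,y)$ we then have:
\begin{itemize}
\item[(H1)] If $t|aS \equiv 0$ then $z_a = x_a$, and if $t|aS \equiv 1$ then $z_a = y_a$.
\item[(H2)] If $t$ is $H$-periodic and $aS$ is disjoint from $\Delta_H(x) \cup \Delta_H(y)$, then $a \notin \Delta_H(z)$.
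\end{itemize}

\subsection{Group theory}

A subgroup $L \leq G$ is \emph{separable} if for each $g \notin L$ there is a finite-index normal subgroup $K$ of $G$ with $g \notin KL$. The group is \emph{residually finite} if the trivial subgroup is separable. We say $G$ \emph{induces the full profinite topology} on $L$ if every finite-index subgroup of $L$ contains $K \cap L$ for some finite-index $K \leq G$.

A \emph{retract} of $G$ is a subgroup $L$ admitting a homomorphism $r : G \to L$ that is the identity on $L$. Taking preimages under $r$ shows that $G$ induces the full profinite topology on $L$. If $G$ is residually finite then $L$ is also separable, being the fixed set of a map that is continuous for the Hausdorff profinite topology.

Given a finite simple graph with a group at each vertex, the \emph{graph product} is the free product of these groups, modulo the relations that groups at adjacent vertices commute. Graph products of copies of $\Z$ are the \emph{right-angled Artin groups}. Graph products of residually finite groups are residually finite \cite{Gr90}.

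A group $G$ has \emph{property~A} if for every scale $S$ and $\eta > 0$ there are a scale $B$ and probability measures $(\xi_a)_{a \in G}$ on $G$ such that
\begin{equation}
\label{eq:A}
\xi_a(aB) = 1 \quad\text{and}\quad \|\xi_a - \xi_{as}\|_1 \leq \eta \qquad \text{for all } a \in G,\ s \in S.
\end{equation}
Amenable groups, free groups and surface groups have property~A, and it is preserved by group extensions; see \cite{Wi09}.

\section{Periodic decomposability and dense periodic points}

\subsection{Periodic decomposability}

Let $S$ be a scale and $\cP$ a partition of $G$. The \emph{boundary} of $\cP$ is
\[ \partial_S \cP = \{a \in G \;|\; aS \text{ is not contained in a class of } \cP\}. \]
The partition is \emph{$H$-invariant} if left multiplication by $H$ permutes its classes, and then we write $H_C = \{k \in H \;|\; kC = C\}$ for the stabilizer of a class $C$. Classes may be infinite.

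A \emph{random partition} is a family of partitions indexed by a probability space, such that for all $a,b \in G$ the event that $a$ and $b$ share a class is measurable. It is \emph{$(S,\eps)$-padded} if $\Prob(a \in \partial_S \cP) \leq \eps$ for every $a \in G$.

\begin{definition}
Let $\cF$ be a family of subgroups of $G$. A subgroup $H \leq G$ \emph{$(S,\eps)$-decomposes over $\cF$} if there is an $(S,\eps)$-padded random partition of $G$ such that every outcome is $H$-invariant and has $H_C \in \cF$ for all its classes $C$.
\end{definition}

\begin{definition}
\label{def:PD}
Let $\cD(G,S,\eps)$ be the smallest family $\cF$ of subgroups of $G$ such that
\begin{itemize}
\item[(D1)] $\cF$ contains the trivial group and is closed under taking subgroups;
\item[(D2)] if all finitely generated subgroups of $H$ are in $\cF$, then $H \in \cF$;
\item[(D3)] if $H$ $(S,\eps)$-decomposes over $\cF$, then $H \in \cF$.
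\end{itemize}
The group $G$ is \emph{periodically decomposable} if it is residually finite and, for every scale $S$ and $\eps > 0$, the family $\cD(G,S,\eps)$ contains a subgroup of finite index.
\end{definition}

The smallest family exists because the three conditions pass to intersections. Left translation by $g$ preserves paddedness, so if $\cF$ satisfies them then so does $g\cF g^{-1}$. Hence $\cD(G,S,\eps)$ is closed under conjugation.

\subsection{Removing defects}

In this subsection, $X$ is contractible at scale $S$. The first lemma is the strong irreducibility of $X$, observed in \cite{PoSa24}.

\begin{lemma}
\label{lem:Glue}
Let $(D_i)$ be countably many subsets of $G$ such that the sets $D_iS$ are pairwise disjoint, and let $x_i \in X$. Then some $z \in X$ agrees with $x_i$ on $D_i$ for all $i$.
\end{lemma}

\begin{proof}
Put $z_1 = x_1$ and $z_n = h(t_n,z_{n-1},x_n)$, where $t_n$ is the indicator of $D_nS$. By (H1), $z_n$ agrees with $x_n$ on $D_n$ and with $z_{n-1}$ on $D_i$ for $i < n$. Take the last term of the sequence, or a limit point.
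\end{proof}

The next lemma combines two points so that a defect survives only near defects of both.

\begin{lemma}
\label{lem:Defects}
For $H \leq G$ and $x,y \in X$, there is $z \in X$ with
\[ \Delta_H(z) \subset \Delta_H(x)S^3 \cap \Delta_H(y)S. \]
\end{lemma}

\begin{proof}
Write $D = \Delta_H(x)$ and $D' = \Delta_H(y)$. These sets are $H$-invariant, so the indicator $t$ of $DS^2$ is $H$-periodic. Let $z = h(t,x,y)$, and let $a \notin DS^3 \cap D'S$.

If $a \notin DS^3$, then $t$ vanishes on $HaS$. Thus $z$ agrees with $x$ on $Ha$, where $x$ is constant. Otherwise $a \notin D'S$, and there are two cases. If $a \in DS$, then $t \equiv 1$ on $HaS$. Thus $z$ agrees with $y$ on $Ha$, where $y$ is constant. If $a \notin DS$, then $aS$ is disjoint from $D \cup D'$ and (H2) applies. In every case $a \notin \Delta_H(z)$.
\end{proof}

\begin{proposition}
\label{prop:Fixed}
Let $\eps = 1/(2|S|^4)$. Then $X$ has an $H$-periodic point for every $H \in \cD(G,S,\eps)$.
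\end{proposition}

\begin{proof}
Let $\cF$ be the family of subgroups that fix a point of $X$. It clearly satisfies (D1), and it satisfies (D2) by compactness. It remains to check (D3), so suppose that $H$ $(S,\eps)$-decomposes over $\cF$.

We first show that for each outcome $\cP$ of the random partition, there is $y \in X$ with
\begin{equation}
\label{eq:Boundary}
\Delta_H(y) \subset \partial_S \cP.
\end{equation}
For one class $C$ in each $H$-orbit of classes, pick an $H_C$-periodic point $x^C \in X$, and set $x^{kC} = kx^C$ for $k \in H$. This is well-defined, and the formula then holds for all classes. Let $C^\circ = \{a \;|\; aS \subset C\}$. The sets $C^\circ S \subset C$ are pairwise disjoint, so Lemma~\ref{lem:Glue} gives $y \in X$ agreeing with $x^C$ on $C^\circ$ for each $C$. If $a \in C^\circ$ and $k \in H$, then $ka \in (kC)^\circ$, and so
\[ y_{ka} = (kx^C)_{ka} = x^C_a = y_a. \]
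This proves \eqref{eq:Boundary}.

Now take independent copies $\cP_1, \cP_2, \ldots$ of the random partition, and define random sets
\[ D_0 = G, \qquad D_n = D_{n-1}S^3 \cap (\partial_S \cP_n)S. \]
By \eqref{eq:Boundary}, Lemma~\ref{lem:Defects} and induction, for every outcome and every $n$ there is a point of $X$ whose defect set is contained in $D_n$.

Let $p_n = \sup_a \Prob(a \in D_n)$. We have $a \in D_n$ exactly when $aS^3$ meets $D_{n-1}$ and $aS$ meets $\partial_S\cP_n$. These two events are independent, so
\[ p_n \leq |S|^3 p_{n-1} \cdot |S|\eps = p_{n-1}/2. \]
Given a finite $F \subset G$, choose $n$ with $2^n > |F|$. Some outcome then has $D_n \cap F = \emptyset$, so the closed set $\{x \in X \;|\; \Delta_H(x) \cap F = \emptyset\}$ is nonempty. By compactness these sets have a common point, and it is $H$-periodic.
\end{proof}

\subsection{Density of periodic points}

It remains to go from one periodic point to a dense set of them. This step is in the spirit of \cite{CeCo12}, where it is done for strongly irreducible SFTs. As we do not assume finite type, we give the argument.

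\begin{theorem}
\label{thm:DPP}
Let $G$ be periodically decomposable and let $X \subset A^G$ be contractible. Then periodic points are dense in $X$.
\end{theorem}

\begin{proof}
Let $X$ be contractible at scale $S$, let $y \in X$ and let $F \subset G$ be finite. By Proposition~\ref{prop:Fixed}, there is a $K$-periodic $x \in X$ for some finite-index $K \leq G$. By residual finiteness we may shrink $K$ so that it contains no nontrivial element of $FS^8F^{-1}$. The sets $kFS^4$, $k \in K$, are then pairwise disjoint. Lemma~\ref{lem:Glue} gives $y' \in X$ that agrees with $ky$ on $kFS^3$ for each $k \in K$. In particular, $\Delta_K(y')$ is disjoint from $KFS^3$.

Let $t$ be the indicator of $KFS$ and let $z = h(t,x,y')$. By (H1), $z$ agrees with $y$ on $F$, and with $x$ outside $KFS^2$. If $a \in KFS^2$, then $aS \subset KFS^3$, so $a \notin \Delta_K(z)$ by (H2). Hence $z$ is $K$-periodic.
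\end{proof}

\section{Closure properties}

From here on, the paper is about groups only.

\subsection{Pullbacks}

\begin{lemma}
\label{lem:Pullback}
Let $L \leq G$, let $\theta : L \to G'$ be a homomorphism, and let $S, S'$ be scales of $G, G'$. Suppose a map $\rho : G \to G'$ satisfies
\[ \rho(la) = \theta(l)\rho(a) \quad\text{and}\quad \rho(aS) \subset \rho(a)S' \qquad \text{for all } l \in L,\ a \in G. \]
If $\ker\theta \in \cD(G,S,\eps)$, then $\theta^{-1}(H') \in \cD(G,S,\eps)$ for every $H' \in \cD(G',S',\eps)$.
\end{lemma}

\begin{proof}
Let $\cF$ be the family of $H' \leq G'$ with $\theta^{-1}(H') \in \cD(G,S,\eps)$. It satisfies (D1) by the assumption on the kernel. It satisfies (D2) because a finitely generated subgroup of $\theta^{-1}(H')$ has finitely generated image.

For (D3), suppose $H'$ $(S',\eps)$-decomposes over $\cF$ by the random partition $\cP'$. Let $\cP$ consist of the nonempty sets $\rho^{-1}(C)$ with $C \in \cP'$. Then $\cP$ is invariant under $\theta^{-1}(H')$, and the stabilizer of $\rho^{-1}(C)$ in this group is $\theta^{-1}(H'_C) \in \cD(G,S,\eps)$. If $a \in \partial_S\cP$ then $\rho(a) \in \partial_{S'}\cP'$, so $\cP$ is $(S,\eps)$-padded. Thus $H' \in \cF$.
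\end{proof}

\begin{definition}
A subgroup $L \leq G$ is a \emph{coarse retract} if there is a map $\rho : G \to L$ with $\rho(la) = l\rho(a)$ for all $l \in L$ and $a \in G$, such that $\{\rho(a)^{-1}\rho(as) \;|\; a \in G\}$ is finite for each $s \in G$.
\end{definition}

Retracts are coarse retracts. So are finite-index subgroups: pick a finite set $R$ of right coset representatives and let $\rho(lr) = l$ for $l \in L$, $r \in R$. Lemma~\ref{lem:Pullback} with $G' = L$ and $\theta$ the identity gives the following.

\begin{lemma}
\label{lem:Retract}
Let $L$ be a periodically decomposable coarse retract of $G$. Then each family $\cD(G,S,\eps)$ contains a finite-index subgroup of $L$.
\end{lemma}

\begin{proposition}
\label{prop:Basic}
Periodic decomposability passes to subgroups, finite-index overgroups and finite direct products.
\end{proposition}

\begin{proof}
Residual finiteness is preserved in each case. For a subgroup $G$ of $G'$, apply Lemma~\ref{lem:Pullback} with $L = G$, and with $\theta = \rho$ the inclusion. For finite-index overgroups, apply Lemma~\ref{lem:Retract}.

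If $G = G_1 \times G_2$, Lemma~\ref{lem:Retract} gives a finite-index $K_1 \leq G_1$ in $\cD(G,S,\eps)$. Apply Lemma~\ref{lem:Pullback} with $L = K_1 \times G_2$, with $\rho$ the projection to $G_2$ and with $\theta = \rho|L$. We get $K_1 \times K_2 \in \cD(G,S,\eps)$ for some finite-index $K_2 \leq G_2$.
\end{proof}

\subsection{Cutting along walls}

The following lemma performs one cut. The set $W$ is a wall and $E$ is its stabilizer. We need the distinct translates of the wall to be far apart.

\begin{lemma}
\label{lem:Wall}
Let $E \leq H \leq G$, let $\cP$ be an $H$-invariant partition, let $S$ be a scale and let $M \geq 1$ be an integer. Suppose that a nonempty set $W \subset G$ satisfies $EW = W$, $\partial_S\cP \subset HW$, and
\[ kWS^M \cap WS^M = \emptyset \qquad \text{for all } k \in H \setminus E. \]
Then $H$ $(S,2/M)$-decomposes over $\{kEk^{-1} \;|\; k \in H\} \cup \{H_C \;|\; C \in \cP\}$.
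\end{lemma}

\begin{proof}
Pick $r \in \{0,\ldots,M-1\}$ uniformly at random. Take as classes the sets $kWS^r$ for $k \in H$, and the nonempty sets $C \setminus HWS^r$ for $C \in \cP$. This is an $H$-invariant partition, and the stabilizers of these classes are $kEk^{-1}$ and $H_C$, respectively.

Given $a \in G$, let $j \geq 0$ be least such that $a \in HWS^j$, with $j = \infty$ if there is none. If $j \leq r-1$, then $aS$ lies in one of the sets $kWS^r$. If $j \geq r+2$, then $aS$ is disjoint from $HWS^r$ and $a \notin \partial_S\cP$, so $aS$ lies in a class of the second kind. Thus $a$ is in the boundary for at most two values of $r$.
\end{proof}

In a group acting on a tree, the walls dual to the edges are usually too close together to be cut simultaneously. We pass to a deep finite-index subgroup, and cut one of its orbits of walls at a time.

\begin{proposition}
\label{prop:Tree}
Let $G$ act on a tree $T$ without inversions and with separable edge stabilizers. Write $\cD = \cD(G,S,\eps)$. Suppose there is a finite-index normal subgroup $K_0$ such that $K_0 \cap G_v \in \cD$ for every vertex $v$. Then $\cD$ contains a subgroup of finite index.
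\end{proposition}

\begin{proof}
Fix an integer $M \geq 2/\eps$ and a vertex $o$. Let $B$ be the finite set of edges that lie on the paths from $o$ to $so$, $s \in S$. For an edge $e$, put
\[ W_e = \{a \in G \;|\; a^{-1}e \in B\}. \]
Then $gW_e = W_{ge}$. If the path from $ao$ to $aso$ contains $e$ for some $s \in S$, then $a \in W_e$. Also $W_e = G_eF_e$ for a finite set $F_e$, because the elements that send a given edge of $B$ to $e$ form at most one right coset of $G_e$.

By separability, there is a finite-index normal subgroup $K$ of $G$, contained in $K_0$, such that $KG_e \cap F_eS^{2M}F_e^{-1} \subset G_e$ for all $e \in B$. We claim that
\begin{equation}
\label{eq:Apart}
kW_eS^M \cap W_eS^M = \emptyset \qquad \text{for all } e \in GB,\ k \in K \setminus G_e.
\end{equation}
Since $K$ is normal, it suffices to treat $e \in B$. Suppose $kcu = c'u'$ with $k \in K$, $c,c' \in G_e$ and $u,u' \in F_eS^M$. Then $c'^{-1}kc = u'u^{-1}$ lies in $KG_e \cap F_eS^{2M}F_e^{-1} \subset G_e$. So $k \in G_e$, proving \eqref{eq:Apart}.

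The set $GB$ consists of finitely many $K$-orbits $O_1,\ldots,O_n$. Let $T_j$ be the forest with all the vertices of $T$ and with edge set $O_1 \cup \cdots \cup O_j$. We show by induction on $j$ that the stabilizer in $K$ of each component of $T_j$ belongs to $\cD$. For $j = 0$ this follows from the hypothesis.

Let $j \geq 1$, let $Z$ be a component of $T_j$, and let $H$ be its stabilizer in $K$. We may assume that $Z$ contains an edge $e \in O_j$, as otherwise it is a component of $T_{j-1}$. If $k \in K$ and $ke$ is in $Z$, then $kZ = Z$. So the edges of $O_j$ in $Z$ are exactly those of $He$.

Partition $G$ according to the component of $T \setminus He$ that contains $ao$. This partition $\cP$ is $H$-invariant, and $\partial_S\cP \subset HW_e$. Let $C$ be a class and $Y$ the corresponding component. Since $Y$ contains an endpoint of an edge of $He$, the intersection $Y \cap Z$ is a nonempty subtree. All its edges are in $T_{j-1}$, and each edge of $T_{j-1}$ that touches it lies in both $Y$ and $Z$. Therefore $Y \cap Z$ is a component of $T_{j-1}$. It is stabilized by $H_C$, so $H_C \in \cD$ by induction and (D1).

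The group $E = H \cap G_e$ fixes a vertex, so it is in $\cD$, as are its conjugates. By \eqref{eq:Apart} and Lemma~\ref{lem:Wall}, $H$ $(S,\eps)$-decomposes over $\cD$. Thus $H \in \cD$, which completes the induction.

Finally, partition $G$ according to the component of $T_n$ that contains $ao$. This partition is $K$-invariant and its class stabilizers are in $\cD$. Its boundary is empty, because the path from $ao$ to $aso$ uses only edges of $aB$. Hence $K \in \cD$.
\end{proof}

\begin{theorem}
\label{thm:GraphsOfGroups}
Let the residually finite group $G$ be the fundamental group of a finite graph of groups whose edge groups are separable in $G$. Suppose each vertex group is a periodically decomposable coarse retract of $G$, on which $G$ induces the full profinite topology. Then $G$ is periodically decomposable.
\end{theorem}

\begin{proof}
Fix $S$ and $\eps$. By Lemma~\ref{lem:Retract}, each of the finitely many vertex groups $L$ has a finite-index subgroup $K_L \in \cD(G,S,\eps)$. Choose a finite-index normal subgroup $K_0$ of $G$ with $K_0 \cap L \leq K_L$ for each $L$. As $\cD(G,S,\eps)$ is closed under conjugation, Proposition~\ref{prop:Tree} applies to the Bass--Serre tree.
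\end{proof}

\begin{corollary}
\label{cor:GraphProducts}
Graph products, and in particular free products, of finitely many periodically decomposable groups are periodically decomposable.
\end{corollary}

\begin{proof}
We use induction on the size of the vertex set $V$. For $V' \subset V$, the graph product $G_{V'}$ over the induced subgraph is a retract of the residually finite group $G_V$. If the graph is complete, apply Proposition~\ref{prop:Basic}. Otherwise, take a vertex $v$ whose set $V'$ of neighbors is not all of $V \setminus \{v\}$. Then
\[ G_V = G_{V \setminus \{v\}} *_{G_{V'}} G_{V' \cup \{v\}}. \]
The three groups on the right are retracts and have fewer vertices, so Theorem~\ref{thm:GraphsOfGroups} applies.
\end{proof}

\subsection{Group extensions}

We need random partitions with bounded classes. For trivial $H$, the next lemma is a known consequence of property~A, compare \cite{ElTi23}. The rounding in its proof is a form of correlated sampling \cite{KlTa02}.

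\begin{lemma}
\label{lem:Labels}
Let $G$ have property~A, let $S$ be a scale and let $\eps > 0$. There is a scale $F$ with the following property. If $H \leq G$ is amenable and no conjugate of $H$ contains a nontrivial element of $F$, then there is a random map $\lambda : G \to G$ whose fibers form an $(S,\eps)$-padded partition, and such that
\[ a \in \lambda(a)F \quad\text{and}\quad \lambda(ka) = k\lambda(a) \qquad \text{for all } a \in G,\ k \in H. \]
In particular, $H \in \cD(G,S,\eps)$.
\end{lemma}

\begin{proof}
Take $B$ as in \eqref{eq:A} with $\eta = \eps/|S|$, and let $F = SB^2S$. The families $(\xi_a)$ satisfying \eqref{eq:A} form a nonempty compact convex subset of $[0,1]^{G \times G}$, on which $H$ acts affinely by $(k\xi)_a(b) = \xi_{k^{-1}a}(k^{-1}b)$. By amenability, we can choose $\xi$ fixed by $H$.

Attach independent exponential random variables of mean $1$ to the cosets $Hb$, and write $\tau_b$ for the variable of $Hb$. For each $a$, the variables $\tau_b$ with $b \in aSB$ are independent. Indeed, if $kau = au'$ with $k \in H$ and $u,u' \in SB$, then $a^{-1}ka \in F$ and so $k = 1$. Let $\lambda(a)$ be the point $b$ in the support of $\xi_a$ that minimizes $\tau_b/\xi_a(b)$. After discarding a null set, it is unique for all $a$. Both displayed properties are then clear.

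Fix $a \in G$ and $s \in S$, and let $m$ and $m'$ be the pointwise minimum and maximum of $\xi_a$ and $\xi_{as}$. Then $\sum m \geq 1-\eta/2$ and $\sum m' \leq 1+\eta/2$. For $b$ with $m(b) > 0$, consider the event that $\tau_b/m(b) < \tau_c/m'(c)$ for all $c \neq b$ in the support of $m'$. It implies $\lambda(a) = \lambda(as) = b$, and it has probability
\[ \frac{m(b)}{m(b) + \sum_{c \neq b} m'(c)} \geq \frac{m(b)}{1+\eta/2}. \]
Summing over $b$ gives $\Prob(\lambda(a) = \lambda(as)) \geq 1-\eta$, and a union bound over $s \in S$ gives the padding. Finally, $H$ permutes the nonempty fibers with trivial stabilizers, so $H \in \cD(G,S,\eps)$.
\end{proof}

A free normal subgroup can be badly distorted, in which case Lemma~\ref{lem:Retract} is not available. Instead we slice the group into slabs, each made of boundedly many cosets, and cut each slab along its own wall. The induction is on the rank, which does not depend on the slab.

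\begin{lemma}
\label{lem:FreeKernel}
Let $G$ be residually finite, and let $N$ be a free normal subgroup, of any rank, such that $Q = G/N$ has property~A. Then for every scale $S$ and $\eps > 0$, there is a finite-index normal subgroup $K$ of $G$ with $K \cap N \in \cD(G,S,\eps)$.
\end{lemma}

\begin{proof}
Let $\pi : G \to Q$ be the projection. Apply Lemma~\ref{lem:Labels} to $Q$, $\pi(S)$, $\eps/2$ and the trivial subgroup. We get a scale $F_0$ of $Q$ and a random map $\lambda : Q \to Q$. Choose a set $F \subset G$ that $\pi$ maps bijectively onto $F_0$, and choose $g_q \in \pi^{-1}(q)$ for each $q \in Q$.

Call $\lambda(\pi(a))$ the \emph{label} of $a \in G$. An element $a$ with label $q$ is uniquely of the form $a = g_q\,\nu(a)\,f$ with $\nu(a) \in N$ and $f \in F$. For $k \in N$, the element $ka$ also has label $q$, and
\begin{equation}
\label{eq:NuEquivariant}
\nu(ka) = (g_q^{-1}kg_q)\,\nu(a).
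\end{equation}
The set $U = N \cap FSF^{-1}$ is a scale of $N$, and
\begin{equation}
\label{eq:NuLipschitz}
\nu(as) \in \nu(a)U \qquad \text{whenever $s \in S$ and $a$, $as$ have the same label.}
\end{equation}

Fix a basis of $N$, with Cayley tree $T$. Let $P$ be the finite set of all prefixes of the reduced words in $U$, and let $M \geq 4/\eps$ be an integer. Choose a finite-index normal subgroup $K$ of $G$ that contains no nontrivial element of $P^{-1}U^{2M}P$. By (D2), it suffices to show that every finitely generated $H \leq K \cap N$ is in $\cD(G,S,\eps)$. We use induction on the rank $m$ of the free group $H$. The case $m = 0$ is (D1), so let $m \geq 1$.

Fix $q \in Q$ for the moment. The group $H_q = g_q^{-1}Hg_q$ is a subgroup of $K \cap N$ of rank $m$. It is the fundamental group of the connected graph $H_q \backslash T$, so this graph has a nonseparating edge. Let $e$ be a lift of that edge, and let $v \in N$ be an endpoint of $e$. The components of $T \setminus H_qe$ define an $H_q$-invariant partition $\cP$ of $N$. Each component is the universal cover of the graph $H_q \backslash T$ with the edge removed, so its stabilizer in $H_q$ has rank $m-1$.

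If $n \in \partial_U\cP$, then for some $u \in U$ the path from $n$ to $nu$ crosses an edge of $H_qe$. Hence $np \in H_qv$ for some $p \in P$. This shows $\partial_U\cP \subset H_qW$, where $W = vP^{-1}$. If $k \in H_q$ and $kWU^M$ meets $WU^M$, then $v^{-1}kv \in K \cap P^{-1}U^{2M}P$, so $k = 1$. We can therefore apply Lemma~\ref{lem:Wall} in the group $N$, with $E$ trivial. It gives a $(U,\eps/2)$-padded $H_q$-invariant random partition $\cP_q$ of $N$ whose class stabilizers have rank less than $m$.

Take the partitions $\cP_q$, $q \in Q$, independent of $\lambda$. Put $a,b \in G$ in the same class if they have the same label $q$, and $\nu(a)$, $\nu(b)$ lie in the same class $C$ of $\cP_q$. By \eqref{eq:NuEquivariant}, this partition is $H$-invariant, and the stabilizer of the class given by $(q,C)$ is $g_q(H_q)_C\,g_q^{-1}$. This is a subgroup of $K \cap N$ of rank less than $m$, so it is in $\cD(G,S,\eps)$ by induction.

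It remains to check the padding at a point $a \in G$. The label is constant on $aS$ with probability at least $1-\eps/2$. Given $\lambda$, the label $q$ of $a$ and the element $\nu(a)$ are determined, and $\nu(a)U$ lies in one class of $\cP_q$ with conditional probability at least $1-\eps/2$. When both events occur, $aS$ lies in one class by \eqref{eq:NuLipschitz}. So the partition is $(S,\eps)$-padded, and $H \in \cD(G,S,\eps)$ by (D3).
\end{proof}

\begin{theorem}
\label{thm:Extensions}
Let $1 \to N \to G \to Q \to 1$ be exact, with $G$ residually finite and $N$ free or amenable. If $Q$ is periodically decomposable and has property~A, then the same holds for $G$.
\end{theorem}

\begin{proof}
Since $N$ and $Q$ have property~A, so does $G$. Fix $S$ and $\eps$. There is a finite-index normal subgroup $K$ of $G$ with $K \cap N \in \cD(G,S,\eps)$. For free $N$ this is Lemma~\ref{lem:FreeKernel}. For amenable $N$, choose $K$ to avoid the nontrivial elements of the set $F$ of Lemma~\ref{lem:Labels}.

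Let $\pi : G \to Q$ be the projection, and take $K' \in \cD(Q,\pi(S),\eps)$ of finite index. Lemma~\ref{lem:Pullback}, with $L = K$, $\theta = \pi|K$ and $\rho = \pi$, shows that the finite-index subgroup $K \cap \pi^{-1}(K')$ is in $\cD(G,S,\eps)$.
\end{proof}

\section{Groups with and without the new property}
\label{sec:Groups}

Theorem~\ref{thm:List} follows from Theorem~\ref{thm:DPP}, Proposition~\ref{prop:Basic}, Corollary~\ref{cor:GraphProducts} and the results of the next two subsections.

\subsection{Virtually special groups and iterated extensions}

\begin{corollary}
\label{cor:Series}
Let $1 = G_0 \leq \cdots \leq G_n = G$ be normal subgroups of $G$ such that each $G/G_i$ is residually finite and each $G_{i+1}/G_i$ is free or amenable. Then $G$ is periodically decomposable. So are braid groups and finitely generated free-by-cyclic groups.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:Extensions} to $G/G_{n-1}, \ldots, G/G_0$ in turn. Finitely generated free-by-cyclic groups are covered because they are residually finite \cite{Ba71}. Pure braid groups are residually finite, and forgetting a strand maps each onto the previous one with free kernel \cite{KaTu08}, so they are covered too. They have finite index in the braid groups.
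\end{proof}

\begin{corollary}
\label{cor:Special}
Virtually special groups are periodically decomposable.
\end{corollary}

\begin{proof}
The group $\Z$ is periodically decomposable by Corollary~\ref{cor:Series}. Hence so are right-angled Artin groups, by Corollary~\ref{cor:GraphProducts}. Now apply Proposition~\ref{prop:Basic}.
\end{proof}

Finitely generated Coxeter groups are virtually special \cite{HaWi10}. So are hyperbolic groups that act properly and cocompactly on CAT(0) cube complexes \cite{Ag13,HaWi08}, and these include the hyperbolic surface groups.

\subsection{Three-manifold groups}

Not all $3$-manifold groups are virtually special, see \cite{PrWi18}. The main exceptions are certain closed graph manifolds, and for these we use the following equivariant form of the Lipschitz extension property of trees. A finitely generated subgroup of a finitely generated group is \emph{undistorted} if its word norm is at most a constant multiple of the ambient one.

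\begin{lemma}
\label{lem:Undistorted}
Let $L = N_1 \times N_2$ be an undistorted subgroup of a finitely generated group $G$, where $N_1$ and $N_2$ are finitely generated free groups. Then $L$ is a coarse retract of $G$.
\end{lemma}

\begin{proof}
Let $d$ be a left-invariant word metric on $G$. Fix $i \in \{1,2\}$, let $\theta : L \to N_i$ be the projection, and let $(T,d_T)$ be the Cayley tree of $N_i$, with edges taken as unit intervals. Choose $\kappa$ with $d_T(1,\theta(l)) \leq \kappa\, d(1,l)$ for all $l \in L$. For $a \in G$ and $p \in T$, define
\[ \Phi_a(p) = \sup_{l \in L} \big( d_T(p,\theta(l)) - \kappa\, d(a,l) \big). \]
The triangle inequality and the term $l = 1$ give $|\Phi_a(p) - d_T(p,1)| \leq \kappa\, d(1,a)$. Thus $\Phi_a$ is finite, $1$-Lipschitz and proper, so it attains its minimum at some point $c(a)$.

On a geodesic segment parametrized by arc length $u$, the distance to any fixed point of $T$ has the form $\max(\alpha+u,\beta-u)$. Hence $\Phi_a$ has this form too. On a nondegenerate segment starting at $c(a)$ the minimum is at $u = 0$, which forces $\alpha \geq \beta$. Therefore
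\[ \Phi_a(p) = \Phi_a(c(a)) + d_T(c(a),p) \qquad \text{for all } p \in T. \]
In particular $c(a)$ is unique. As $\Phi_{la}(\theta(l)p) = \Phi_a(p)$, we get $c(la) = \theta(l)c(a)$. Since $|\Phi_a - \Phi_b| \leq \kappa\, d(a,b)$, we also get
\[ 2\,d_T(c(a),c(b)) = (\Phi_a - \Phi_b)(c(b)) + (\Phi_b - \Phi_a)(c(a)) \leq 2\kappa\, d(a,b). \]
Orient the edges of $T$ by the basis. Let $\rho_i(a) \in N_i$ be $c(a)$ if this is a vertex, and the initial vertex of the edge containing $c(a)$ otherwise. Then $\rho = (\rho_1,\rho_2)$ has the required properties.
\end{proof}

\begin{theorem}
The fundamental group of any compact connected $3$-manifold is periodically decomposable.
\end{theorem}

\begin{proof}
We refer to \cite{AsFrWi15} for the standard facts used here, among them geometrization and the residual finiteness of these groups. A manifold with boundary is a retract of its double, so by Proposition~\ref{prop:Basic} we may assume that the manifold $M$ is closed and orientable. Finite groups and $\Z$ are periodically decomposable. By the prime decomposition and Corollary~\ref{cor:GraphProducts}, we may therefore assume that $M$ is irreducible and that $G = \pi_1(M)$ is infinite. We are also free to pass to finite covers. By geometrization there are three cases.

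If $M$ is hyperbolic, or has a hyperbolic piece in its JSJ decomposition, then $G$ is virtually special by \cite{Ag13} and \cite[Theorem~1.1]{PrWi18}, respectively. So Corollary~\ref{cor:Special} applies.

If $M$ is Seifert fibered or finitely covered by a torus bundle, then a finite-index subgroup of $G$ has an abelian normal subgroup whose quotient is $\Z$, $\Z^2$ or a hyperbolic surface group. Such a quotient is virtually special and has property~A, so Theorem~\ref{thm:Extensions} applies.

Otherwise $M$ is a nongeometric graph manifold. Kapovich and Leeb \cite{KaLe98} show that, after passing to a finite cover, each JSJ piece is the product of a circle and a compact surface with boundary. They also show that the universal cover is bilipschitz, by a map preserving the pieces, to the universal cover of a nonpositively curved graph manifold, in which the pieces are convex. Thus the vertex groups of the JSJ decomposition are undistorted, and each is the product of a finitely generated free group and $\Z$. They are periodically decomposable by Corollary~\ref{cor:Special} and coarse retracts by Lemma~\ref{lem:Undistorted}. By a theorem of Wilton and Zalesskii \cite[Theorem~A]{WiZa10}, the edge groups of the JSJ decomposition are separable in $G$, and $G$ induces the full profinite topology on the vertex groups. So Theorem~\ref{thm:GraphsOfGroups} applies.
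\end{proof}

\subsection{Comparison with periodic asymptotic dimension}

Let $G$ be finitely generated, with balls $B_r$. It has \emph{periodic asymptotic dimension} at most $d$ \cite{PoSa24} if for every $r$ there is a periodic coloring of $G$ with $d+1$ colors whose monochromatic $r$-components have bounded size. Here two cells are in the same $r$-component if they are joined by a monochromatic sequence with steps of length at most $r$.

The following standard counting argument shows that Corollary~\ref{cor:Series} covers every group in \cite[Theorem~1.4]{PoSa24}. It also shows that nonabelian free groups have infinite periodic asymptotic dimension, as conjectured there.

\begin{proposition}
\label{prop:pdim}
A finitely generated group of finite periodic asymptotic dimension is amenable.
\end{proposition}

\begin{proof}
Given $r \geq 1$, take a coloring with $d+1$ colors that is fixed by a finite-index subgroup $K$ and has finite monochromatic $2r$-components $C$. Each cell lies in at most $d+1$ of the sets $CB_r$. Counting the $K$-orbits of pairs $(C,a)$ with $a \in CB_r$, and then those with $a \in C$, we get
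\[ \sum_C \frac{|CB_r|}{|K_C|} \leq (d+1)[G:K] = (d+1)\sum_C \frac{|C|}{|K_C|}, \]
where $C$ runs over representatives of the $K$-orbits of components. So some $C$ has $|CB_r| \leq (d+1)|C|$, and then $|CB_{j+1}| \leq (d+1)^{1/r}|CB_j|$ for some $j < r$. As $r \to \infty$, these sets $CB_j$ form a F\o lner sequence.
\end{proof}

\subsection{Kazhdan groups}

A group is \emph{Kazhdan} if there are a scale $S$ and $\kappa > 0$ such that every unitary representation with a unit vector moved less than $\kappa$ by each element of $S$ has a nonzero invariant vector. Such groups are finitely generated. In them, not even the first cut can be made.

\begin{proposition}
\label{prop:Kazhdan}
A periodically decomposable group has no infinite Kazhdan subgroup.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:Basic}, it suffices to show that an infinite Kazhdan group $G$ is not periodically decomposable. Take $S,\kappa$ as above and $0 < \eps < \kappa^2/2$. We check that the family of infinite-index subgroups satisfies (D1)--(D3). Condition (D1) is clear, and (D2) holds because finite-index subgroups are finitely generated.

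For (D3), let $H$ have finite index. Any $(S,\eps)$-padded $H$-invariant random partition has an outcome $\cP$ such that $\partial_S\cP$ consists of at most $\eps[G:H]$ cosets of $H$. Let $G$ act on the right of $Y = H \backslash (G \times \cP)$ through the first coordinate. The pairs $(a,C)$ with $a \in C$ give a set $Y_0 \subset Y$ of size $[G:H]$, and $|Y_0s \,\triangle\, Y_0| \leq 2\eps|Y_0|$ for $s \in S$. Thus $\ell^2(Y)$ has a nonzero invariant vector, which means that $Y$ has a finite orbit. The orbit of $(a,C)$ is isomorphic to $H_C \backslash G$, so some $H_C$ has finite index. Hence $H$ does not $(S,\eps)$-decompose over the infinite-index subgroups.
\end{proof}

This only limits the method, and does not produce a subshift without periodic points.

\begin{question}
Does every contractible subshift on a residually finite group have a periodic point? Is this true for $\mathrm{SL}_3(\Z)$?
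\end{question}

\end{document}
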